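\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\zi}{Z_{\infty}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{On purity and moments of perpetuities: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\footnotesize\textbf{SUMMARY.} Alsmeyer, Iksanov and R\"osler showed
that the law of a perpetuity is of pure type and determined when it has finite
power and exponential moments. We give short, self-contained proofs of these
results. Purity and the power moment criterion both come from one observation:
a perpetuity is nearly determined by finitely many of its input variables, yet
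conditionally on them it is an affine image of a copy of itself. Exponential
moments are handled by a drift inequality. The moment criteria are obtained
under weaker assumptions, and a condition missing from the original statement
on exponential moments is supplied.}
\end{quote}

\section{Introduction and results}

Consider independent copies $(M_1,Q_1),(M_2,Q_2),\ldots$ of a random vector
$(M,Q)$ in $\mr^2$, whose components may be dependent. Write $\Pi_0:=1$,
$Z_0:=0$ and
$$ \Pi_n:=M_1\cdots M_n,\qquad Z_n:=\sum_{k=1}^n\Pi_{k-1}Q_k,\qquad
\zi^*:=\sum_{k\ge1}|\Pi_{k-1}Q_k|. $$
If $Z_n$ has an a.s.\ finite limit $\zi$, this limit is the \emph{perpetuity}
generated by $(M,Q)$. As usual, an assertion such as $\me|\zi|^p<\infty$
includes the existence of the limit. Goldie and Maller \cite{GM} characterized
when the limit exists, but their theorem will not be needed. For background see
Vervaat \cite{Ver} and the monographs \cite{BDM,Iks}. The standard
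nondegeneracy condition is
\begin{equation}\label{nd}
\mmp\{Q+Mc=c\}<1\quad\text{for every }c\in\mr.
\end{equation}
Taking $c=0$ shows that it includes $\mmp\{Q=0\}<1$.

The purpose of this note is to simplify the proofs of the four theorems of
Alsmeyer, Iksanov and R\"osler \cite{AIR}. Apart from basic integration theory,
the only result we use is L\'evy's zero-one law
\cite[Sections 14.2--14.3]{Wil}: \emph{if $(\cF_n)$ is a filtration and
$A\in\sigma(\bigcup_n\cF_n)$, then $\mmp(A\,|\,\cF_n)\to\1_A$ a.s.}

We start with Theorem 1.3 of \cite{AIR}.

\begin{theorem}\label{pure}
Let $\mmp\{M=0\}=0$ and let $Z_n$ converge a.s.\ to a finite limit $\zi$. Then
the law of $\zi$ is a point mass, or absolutely continuous, or singular without
atoms.
\end{theorem}

The case $\me\log|M|\in(-\infty,0)$ is due to Grincevi\v{c}ius \cite{Gri}. The
proof in \cite{AIR} first obtains $\Pi_n\to0$ from \cite{GM}. It then excludes
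atoms by studying those of maximal mass and symmetrizing. Finally, following
\cite{Gri}, it combines the Lebesgue decomposition with uniqueness for a
fixed-point equation (compare \cite[Theorem 2.5]{DF}). Here a single
application of L\'evy's law replaces all three steps. Deriving purity from a
zero-one law is an idea of Jessen and Wintner \cite{JW}, who treated sums of
independent discrete variables. The martingale that we use is familiar from
Furstenberg's theory of stationary measures \cite{Fur}.

Next comes the power moment criterion, Theorem 1.4 of \cite{AIR}. The
assumption $\mmp\{M=0\}=0$ made there turns out to be unnecessary.

\begin{theorem}\label{mom}
Assume \eqref{nd} and let $p>0$. The following conditions are equivalent:
\begin{gather}
\me|M|^p<1\quad\text{and}\quad\me|Q|^p<\infty,\label{m1}\\
\me|\zi|^p<\infty,\label{m2}\\
\me(\zi^*)^p<\infty.\label{m3}
\end{gather}
\end{theorem}

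The sufficiency of \eqref{m1} is classical \cite{Ver,Kel}, and Kellerer
\cite{Kel} proved the equivalence for $M,Q\ge0$. The difficulty lies in
``\eqref{m2}$\Rightarrow$\eqref{m1}'' when terms of opposite signs may cancel.
In \cite{AIR} it is overcome by grouping the terms in pairs, a nondegeneracy
result of Grincevi\v{c}ius, conditional symmetrization, L\'evy's inequality, a
tail bound for perturbed random walks and duality of ladder epochs. Later work
such as \cite{IM} quotes the result from there, and we know of no shorter
published proof. Our argument consists of one inequality, \eqref{key} below:
no function of the first $n$ pairs $(M_k,Q_k)$ predicts $\zi$ with a mean
$p$-th power error smaller than a fixed multiple of $(\me|M|^p)^n$.

To describe exponential moments, put for $s>0$
$$ a_\pm:=\me e^{\pm sQ}\1_{\{M=1\}},\qquad
b_\pm:=\me e^{\pm sQ}\1_{\{M=-1\}}, $$
and consider the condition
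\begin{equation}\label{ab}
a_+<1,\quad a_-<1\quad\text{and}\quad b_+b_-<(1-a_+)(1-a_-).
\end{equation}
Let $r^*$ be the supremum of all $s>0$ satisfying \eqref{ab}, and let
$r(X):=\sup\{s>0:\me e^{s|X|}<\infty\}$, where $\sup\emptyset:=0$.

\begin{theorem}\label{expo}
Assume \eqref{nd} and $\mmp\{|M|=1\}<1$, and let $s>0$. Then
$\me e^{s|\zi|}<\infty$ if and only if \eqref{ab} holds together with
\begin{equation}\label{e1}
|M|\le1\ \text{a.s.}\quad\text{and}\quad\me e^{s|Q|}<\infty.
\end{equation}
If $|M|\le1$ a.s.\ and $\zi$ exists, then $r(\zi)=\min(r(Q),r^*)$.
\end{theorem}

For $\mmp\{|M|=1\}=0$, condition \eqref{ab} is automatic and we recover
Theorem 1.6 of \cite{AIR}. The remaining case is Theorem 1.7 of \cite{AIR},
with one correction. The statement there, repeated in \cite{BDIM}, lists only
the last inequality in \eqref{ab}. The first two are used in the proof given in
\cite{AIR}, and Example \ref{counter} shows that they cannot be omitted.
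Earlier partial results are due to Goldie and Gr\"ubel \cite{GG} and Kellerer
\cite{Kel}. In place of the three stopping time constructions of \cite{AIR}, we
use one drift inequality of the Foster--Lyapunov type \cite{MT}.

Section 2 contains the proofs, Section 3 two examples, and Section 4 some
remarks on the scope of the method.

\section{Proofs}

Let $\cF_n:=\sigma((M_k,Q_k):k\le n)$. Suppose that $\zi$ exists and denote its
law by $\mu$. The shifted sequence $(M_{n+k},Q_{n+k})_{k\ge1}$ then generates a
perpetuity $\zi^{(n)}$, and
\begin{equation}\label{dec}
\zi=Z_n+\Pi_n\zi^{(n)}\ \text{ a.s.},\qquad
\zi^{(n)}\text{ has law $\mu$ and is independent of }\cF_n.
\end{equation}
In particular, $\zi=c$ a.s.\ would give $c=Q_1+M_1c$ a.s. Hence $\mu$ is not a
point mass when \eqref{nd} holds.

\begin{proof}[Proof of Theorem \ref{pure}]
Let $B$ be a Borel set with $\mu(B)>0$. By \eqref{dec} and L\'evy's zero-one
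law,
$$ \mu\big(\Pi_n^{-1}(B-Z_n)\big)\ =\ \mmp\{\zi\in B\,|\,\cF_n\}
\ \longrightarrow\ \1_{\{\zi\in B\}}\quad\text{a.s.} $$
The limit equals $1$ with positive probability. Fixing one outcome for which
the left side tends to $1$, we obtain nonrandom affine images $B_1,B_2,\ldots$
of $B$ with $\mu(B_n)\to1$.

If $\mu$ has an atom, take $B$ to be that point. The $B_n$ are then single
points with masses tending to $1$. At most one point has mass above $1/2$, so
$\mu$ is a point mass.

If $\mu$ is not absolutely continuous, take $B$ to be a Lebesgue null set. Then
$\bigcup_nB_n$ is a Lebesgue null set of full $\mu$-measure, so $\mu$ is
singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mom}]
Write $m:=\me|M|^p\in[0,\infty]$. The implication
``\eqref{m3}$\Rightarrow$\eqref{m2}'' is clear.
\smallskip

``\eqref{m1}$\Rightarrow$\eqref{m3}'': This is the usual estimate. Put
$q:=\min(1,1/p)$. Subadditivity of $x\mapsto x^p$ if $p\le1$, and Minkowski's
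inequality if $p>1$, give
$$ \big(\me(\zi^*)^p\big)^q\ \le\ \sum_{k\ge1}\big(m^{k-1}\,\me|Q|^p\big)^q
\ <\ \infty. $$

``\eqref{m2}$\Rightarrow$\eqref{m1}'': The finite number
$$ \delta\ :=\ \inf_{c\in\mr}\me|\zi-c|^p $$
is positive. Otherwise $\zi$ would be a limit in probability of constants and
thus a.s.\ constant, contrary to \eqref{nd}. By scaling,
$\me|a+b\zi|^p\ge\delta|b|^p$ for all $a,b\in\mr$. If $Y$ is any real
$\cF_n$-measurable random variable, conditioning on $\cF_n$ in \eqref{dec}
therefore yields
\begin{equation}\label{key}
\me|\zi-Y|^p\ =\ \me\big|(Z_n-Y)+\Pi_n\zi^{(n)}\big|^p
\ \ge\ \delta\,\me|\Pi_n|^p\ =\ \delta m^n.
\end{equation}
Take $Y=h_K(Z_n)$, where $h_K(x):=\max(-K,\min(x,K))$. Dominated convergence,
first with majorant $(|\zi|+K)^p$ and then with majorant $|\zi|^p$, shows that
$$ \lim_{K\to\infty}\lim_{n\to\infty}\me|\zi-h_K(Z_n)|^p
\ =\ \lim_{K\to\infty}\me|\zi-h_K(\zi)|^p\ =\ 0. $$
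So the left side of \eqref{key} is smaller than $\delta$ for some $K$ and some
$n\ge1$, which forces $m<1$. Finally, $Q_1=\zi-M_1\zi^{(1)}$ belongs to $L^p$
because $\me|M_1\zi^{(1)}|^p=m\,\me|\zi|^p<\infty$.
\end{proof}

\begin{rem}
Suppose that \eqref{nd} holds and $\zi$ exists. The further equivalent
conditions in \cite[Remark 1.5]{AIR} say that one of the variables
$$ S:=\sup_{k\ge1}|\Pi_{k-1}Q_k|,\qquad\sup_{n\ge1}|Z_n|,\qquad
\Big(\sum_{k\ge1}\Pi_{k-1}^2Q_k^2\Big)^{1/2} $$
is in $L^p$. All three lie between $S/2$ and $\zi^*$, so it is enough to deduce
\eqref{m1} from $\me S^p<\infty$. We have $|Q_1|\le S$, whence
$\me|Q|^p<\infty$ and $\me S^p>0$. The terms of a convergent series tend to
zero, so by dominated convergence
$m^n\,\me S^p=\me\sup_{k>n}|\Pi_{k-1}Q_k|^p\to0$. Thus $m<1$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{expo}]
(a) Necessity: We shorten the argument of \cite{AIR}. If
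$\me e^{s|\zi|}<\infty$, Theorem \ref{mom} gives $\me|M|^p<1$ for every $p>0$,
and hence $|M|\le1$ a.s. On $[-s,s]$ the function $\psi(t):=\me e^{t\zi}$ is
finite and at least $\me e^{-s|\zi|}>0$. By \eqref{dec},
$$ \psi(\pm s)\ =\ \me\big[e^{\pm sQ}\psi(\pm sM)\big], $$
so $\me e^{\pm sQ}<\infty$, and \eqref{e1} follows. Discard from the last
expectation the strictly positive contribution of the event $\{|M|<1\}$. This
leaves
$$ (1-a_\pm)\,\psi(\pm s)\ >\ b_\pm\,\psi(\mp s)\ \ge\ 0. $$
Thus $a_\pm<1$, and multiplying the two inequalities completes \eqref{ab}.
\smallskip

(b) Sufficiency: Since $\me|M|<1$ and $\me|Q|<\infty$, Theorem \ref{mom} shows
that $\zi$ exists. Condition \eqref{ab} is equivalent to the existence of $u>0$
with
\begin{equation}\label{u}
a_++ub_-<1\quad\text{and}\quad a_-+u^{-1}b_+<1.
\end{equation}
Indeed, either $b_+=b_-=0$, or both are positive and the admissible $u$ are
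those with $b_+/(1-a_-)<u<(1-a_+)/b_-$. Fix such a $u$ and put
$V(x):=e^{sx}+ue^{-sx}$. For $x\ge0$,
$$ e^{-sx}\,V(Q\pm Mx)\ =\ e^{sQ}e^{-s(1\mp M)x}+ue^{-sQ}e^{-s(1\pm M)x}
\ \le\ (1+u)e^{s|Q|}. $$
Hence $x\mapsto\me V(Q+Mx)$ is bounded on bounded sets, and dominated
convergence gives
$$ \lim_{x\to+\infty}\frac{\me V(Q+Mx)}{V(x)}=a_++ub_-,\qquad
\lim_{x\to-\infty}\frac{\me V(Q+Mx)}{V(x)}=a_-+u^{-1}b_+. $$
By \eqref{u} there are therefore constants $\theta\in(0,1)$ and $C<\infty$ such
that
$$ \me V(Q+Mx)\ \le\ \theta V(x)+C\quad\text{for all }x\in\mr. $$
Now $Z_{n+1}=Q_1+M_1Z_n'$, where $Z_n'$ is a copy of $Z_n$ independent of
$(M_1,Q_1)$. Consequently $\me V(Z_{n+1})\le\theta\,\me V(Z_n)+C$, and the
sequence $\me V(Z_n)$ is bounded. Fatou's lemma gives $\me V(\zi)<\infty$, that
is, $\me e^{s|\zi|}<\infty$.
\smallskip

(c) The abscissa: The formula for $r(\zi)$ follows from (a) and (b) once we
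know that \eqref{ab} at $s$ implies \eqref{ab} at $\lambda s$ for
$0<\lambda<1$. The inequalities \eqref{u} read $\me W_\pm<1$, where
$$ W_\pm\ :=\ e^{\pm sQ}\1_{\{M=1\}}+u^{\pm1}e^{\mp sQ}\1_{\{M=-1\}}. $$
Passing from $(s,u)$ to $(\lambda s,u^\lambda)$ turns $W_\pm$ into
$W_\pm^\lambda$, and $\me W_\pm^\lambda\le(\me W_\pm)^\lambda<1$ by Jensen's
inequality.
\end{proof}

\section{Examples}

The first example explains why \eqref{ab} consists of three inequalities.

\begin{example}\label{counter}
Let $M$ and $Q$ be independent and uniformly distributed on $\{1/2,1\}$ and
$\{-1,1\}$, respectively. Then \eqref{nd} holds, $b_\pm=0$ and
$a_\pm=\frac12\cosh s$. If $\cosh s>2$, both \eqref{e1} and the inequality
$b_+b_-<(1-a_+)(1-a_-)$ are satisfied. However, $\psi(s)\ge a_+\psi(s)$ with
$a_+>1$ forces $\me e^{s\zi}=\infty$. The last inequality of \eqref{ab} alone
would predict $r(\zi)=\infty$, whereas Theorem \ref{expo} gives
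$r(\zi)=\log(2+\sqrt3)$.
\end{example}

The second shows the different roles of $\mmp\{M=0\}=0$ in the first two
theorems.

\begin{example}
Let $Q=1$ and let $M$ be uniformly distributed on $\{0,2\}$. Then $\zi=2^N-1$,
where $N:=\min\{k:M_k=0\}$ satisfies $\mmp\{N=n\}=2^{-n}$. This law is discrete
but not a point mass, so Theorem \ref{pure} needs the assumption, as was
already noted in \cite{AIR}. On the other hand, $\me\zi^p<\infty$ exactly when
$\me M^p=2^{p-1}<1$, in agreement with Theorem \ref{mom}.
\end{example}

\section{Concluding remarks}

The proof of Theorem \ref{pure} applies to any family of Borel sets that is
closed under countable unions and invertible affine maps: either $\mu$ vanishes
on the whole family, or some member has full measure. The Borel sets of
Hausdorff dimension at most a given number form such a family.

Neither of the first two proofs uses the order of the real line or the
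commutativity of the $M_k$. Let $M$ be a random $d\times d$ matrix and $Q$ a
random vector in $\mr^d$. Suppose that $\me|\zi|^p<\infty$ and that $\zi$ is
not confined to an affine hyperplane. The infimum $\delta$ of $\me|c+A\zi|^p$
over $c\in\mr^d$ and matrices with $\|A\|=1$ is then positive, for otherwise
compactness would give an $A\ne0$ with $A\zi$ a.s.\ constant. Inequality
\eqref{key} becomes $\me|\zi-Y|^p\ge\delta\,\me\|\Pi_n\|^p$, and truncating
each coordinate shows that $\me\|\Pi_n\|^p<1$ for some $n$. This needs no
invertibility or irreducibility of the matrices. Under assumptions of that
kind, precise tail asymptotics are available in \cite{GL}.

\end{document}
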